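# Sterile neutrinos of any number and mass at the Neutrino Factory

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive exclusion limits for an arbitrary number $N$ of sterile neutrinos with arbitrary masses. They extend the general 3+1 limits of Meloni, Tang and Winter, and they follow from inequalities instead of a parameter scan. The input is the muon and neutral current rates in one far detector, with the matter effect included to all orders. If the neutral current deficit of the $\nu_e$ and $\nu_\mu$ beams is at most $\delta$, we prove that the sterile conversion probability of all three flavors, including $\nu_\tau$, is at most $C\delta$. The constant $C$ is independent of $N$ and of the sterile masses. This holds at every baseline outside a discrete set, on which it fails. We give $C$ explicitly for moderate matter effects, and our value is optimal in vacuum. We also show that, up to terms of order $\delta^2$, the best limit for any $N$ equals the best limit for $N=1$. The results are analytical, and no detector simulation is performed.

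## 1 Introduction

Three-flavor oscillations describe most neutrino data, but they leave room for small admixtures of sterile states. Neither the number nor the masses of such states are predicted. A null result should therefore be expressed as a limit which depends on neither.

Meloni, Tang and Winter [1] took this view for the Neutrino Factory. For one sterile neutrino, they computed exclusion limits in the $\theta_{i4}$–$\Delta m^2_{41}$ planes, with all other parameters marginalized. Their sensitivity to $\theta_{34}$ comes from a higher order matter effect, and it disappears at $\Delta m^2_{41}=\Delta m^2_{31}$ and for $\Delta m^2_{41}\to0$. They expected that a better measurement at large $\Delta m^2_{41}$ would need $\nu_\tau$ disappearance, and they left the 3+N case open.

Other work falls mainly into two classes. The first keeps $N=1$. Neutral current (NC) rates, discussed as a unitarity test in Ref. [2], constrain $\theta_{34}$ in NOvA [3] and have been studied for DUNE [4], where cancellations in $\mathcal P_{\mu s}$ were pointed out. There are also atmospheric, global and astrophysical analyses [5–7], and analytical probabilities for arbitrary $\Delta m^2_{41}$ [8]. The second class allows any $N$, but takes the new states to be so heavy that their oscillations average out at the far detector [9–11]. This typically means $m^2\gtrsim0.1\ \mathrm{eV}^2$, and it is usually combined with an expansion in the mixing. General spectra can be described by spectral densities [12]. However, we are not aware of a long-baseline limit on all three flavors which is proven to be uniform in both $N$ and the masses.

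In this work, we obtain such a limit. Standard oscillations turn the $\nu_e$ and $\nu_\mu$ beams into states which, taken over a range of energies, span the whole active space. Lowering the energy acts almost like propagating these states further in vacuum. If they still remain active, no active state can convert efficiently. The main task is to control the matter effect in this argument without knowing the spectrum. Two ideas are borrowed from control theory: the use of a Gramian matrix, and the compactness–uniqueness strategy [13].

In Sec. 2, we define the quantities to be constrained and measured. Sec. 3 contains the general limits. In Sec. 4, we apply them to special cases and compare them with Ref. [1], and we conclude in Sec. 5. The two longer proofs are given in the Appendices.

## 2 Analytical discussion and experimental input

We first introduce a measure of sterile mixing which needs no parametrization. We then relate the evolution at different energies, and finally specify the observables.

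### 2.1 Mass schemes and measure of the mixing

Let $M=U\,\mathrm{diag}(m_1^2,\dots,m_{3+N}^2)\,U^\dagger$ with an arbitrary unitary $U$. We use the usual oscillation framework: all states are kinematically accessible, the sterile flavors do not interact, and the density is constant along the baseline $L$. With $x=L/(2E)$, the evolution matrix is

$$S(x)=e^{-i(xM+K)},\qquad K=\mathrm{diag}(\kappa_e,\kappa_\mu,\kappa_\tau,0,\dots,0),\tag{1}$$

where $\kappa_e=\sqrt2G_F(n_e-n_n/2)L$ and $\kappa_\mu=\kappa_\tau=-G_Fn_nL/\sqrt2$. We write $\kappa=\max_\alpha|\kappa_\alpha|$. For $n_e=n_n$ and typical densities, $\kappa\simeq0.075$, $0.36$, $1.35$ and $3.1$ at $L=295$, $1300$, $4000$ and $7500$ km. All results apply equally to antineutrinos.

Let $P$ project on the three active flavors, $Q=1-P$ on the sterile ones, and $J$ on the beam flavors $e,\mu$. Note that $K=PK$. We denote the Frobenius norm by $\|\cdot\|$, and we use $\|ABC\|\le\|A\|_{\rm op}\|B\|\,\|C\|_{\rm op}$ throughout.

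The quantity to be constrained is the total conversion probability in vacuum at $L/(2E)=y$,

$$T(y)=\mathcal P^{\rm vac}_{es}+\mathcal P^{\rm vac}_{\mu s}+\mathcal P^{\rm vac}_{\tau s}=\|Qe^{-iyM}P\|^2 ,\tag{2}$$

where $s$ includes all sterile flavors. This sum was considered in Ref. [14]. Measuring it directly would require a $\nu_\tau$ beam.

Let $u_j=(U_{ej},U_{\mu j},U_{\tau j})^T$. In the mass basis, $P$ has the entries $P_{jk}=u_j^\dagger u_k$. Since $T=3-\mathrm{tr}(Pe^{-iyM}Pe^{iyM})$ and $\sum_{jk}|P_{jk}|^2=3$, we have

$$T(y)=4\sum_{j<k}|P_{jk}|^2\sin^2\frac{y\,\Delta m^2_{kj}}2 .\tag{3}$$

Define the increasing function $\sigma(z)=z^2/8$ for $z\le2$ and $\sigma(z)=1-1/z$ for $z\ge2$. It satisfies $\sigma(z)\le1-\sin z/z$. Averaging Eq. (3) over $[0,y]$ gives

$$2\sum_{j<k}|P_{jk}|^2\,\sigma\big(y|\Delta m^2_{kj}|\big)\le\max_{y'\le y}T(y').\tag{4}$$

In a 3+N scheme, the three known states carry at least half of every active state, that is, $\sum_{j\le3}u_ju_j^\dagger\ge\frac12$. Then $\sum_{j\le3}|P_{jk}|^2\ge\frac12|u_k|^2$, and with $g_k=\min_{j\le3}|\Delta m^2_{kj}|$ we obtain

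$$\sum_{k\ge4}\big(|U_{ek}|^2+|U_{\mu k}|^2+|U_{\tau k}|^2\big)\,\sigma(yg_k)\le\max_{y'\le y}T(y').\tag{5}$$

A limit on $T$ is therefore a simultaneous exclusion limit for all flavors and all new states.

### 2.2 Analytical considerations

In vacuum, $S(x+y)=e^{-iyM}S(x)$. In matter, we need to bound the sterile part of the mismatch,

$$R(x,y)=Q\big[S(x+y)-e^{-iyM}S(x)\big].\tag{6}$$

We take $x\ge x_0>0$ and $0<y\le Y$, and we set $z=x+y$.

Both terms in Eq. (6) describe an evolution over $0\le u\le z$. The first has the Hamiltonian $H_1=M+K/z$. The second has $H_2=M+K/x$ for $u<x$ and $H_2=M$ for $u>x$; we call its evolution matrix $S_2(u)$. Duhamel's formula reads

$$R=-i\int_0^zQe^{-i(z-u)H_1}\,(H_1-H_2)\,S_2(u)\,du .$$

The difference $H_1-H_2$ equals $-yK/(xz)$ for $u<x$ and $K/z$ for $u>x$. Because $K=PK$, it follows that

$$\|R\|\le\frac\kappa z\left[\int_0^yD(\ell)\,d\ell+\frac yx\int_y^zD(\ell)\,d\ell\right],\qquad D(\ell)=\|Qe^{-i\ell H_1}P\|.\tag{7}$$

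The trivial estimate $D\le\sqrt3$ gives

$$\|R\|\le2\sqrt3\,\kappa\,y/x_0 .\tag{8}$$

We also need an estimate proportional to the mixing itself. Let $D_*=\max_{y\le Y}\sqrt{T(y)}$. For $\ell\le Y$, the identity

$$e^{-i\ell H_1}=e^{-i\ell M}-\frac iz\int_0^\ell e^{-i(\ell-u)M}PK\,e^{-iuH_1}du$$

implies $D(\ell)\le D_*(1+\kappa\ell/z)$. For unitary $A$ and $B$, inserting $P+Q$ shows that $\|QABP\|\le\|QAP\|+\|QBP\|$. Cutting an arbitrary $\ell$ into at most $1+\ell/Y$ pieces, none longer than $Y$, we find

$$D(\ell)\le D_*\,(1+\ell/Y+\kappa\ell/z).\tag{9}$$

We use the short-distance estimate in the first integral of Eq. (7), and Eq. (9) in the second:

$$\|R\|\le\frac{\kappa y}z\left[2+\frac{x+2y}{2Y}+\frac{\kappa(x+3y)}{2z}\right]D_* .$$

The bracket increases with $y$. Evaluating it at $y=Y$, and writing $r_x=Y/(x+Y)$, we get

$$\|R\|\le\frac{y}{z\,r_x}\,\gamma(r_x)\,D_*,\qquad \gamma(r)=\frac\kappa2\big[1+5r+\kappa r(1+2r)\big].\tag{10}$$

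From now on, $r=Y/(x_0+Y)\ge r_x$ and $\gamma=\gamma(r)$. The prefactor $y/(zr_x)$ is at most one. It is also at most $y(1/x+1/Y)\le y/(rx_0)$. Hence

$$\|R\|\le\min\Big\{1,\frac y{rx_0}\Big\}\,\gamma\,D_* .\tag{11}$$

Neither $N$ nor the masses appear in the coefficients of Eqs. (8) and (11).

### 2.3 Experimental input

We choose a probability density $w(x)$ of bounded variation, supported in an interval $[x_0,x_1]$ with $x_0>0$. It may, for example, be constant on a few energy bins. Averages with this weight are denoted by $\langle\cdot\rangle$. Two numbers enter our limits.

The first one bounds the NC deficit:

$$d(x)=\mathcal P_{es}+\mathcal P_{\mu s}=\|QS(x)J\|^2,\qquad \delta=\max_{0\le y\le Y}\langle d(x+y)\rangle .\tag{12}$$

The neutrino energy of NC events need not be reconstructed. Suppose that $\nu_\alpha$ would contribute the share $f_\alpha(x)\,dx$ of some NC sample without oscillations, and that the fractional deficit of this sample is at most $\epsilon_\alpha$. All contributions to a deficit are non-negative. If $w(x-y)\le\Gamma f_\alpha(x)$ for $\alpha=e,\mu$ and all $y\le Y$, we therefore have $\delta\le\Gamma(\epsilon_e+\epsilon_\mu)$. A narrow $w$ makes $\Gamma$ large. Note that the deficit refers to the unoscillated prediction, so conversion in a near detector used for calibration must be accounted for.

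The second number, $\lambda$, measures how well the beams fill the active space. It is any lower bound on the eigenvalues of the $3\times3$ matrix

$$\rho=\langle PS(x)JS(x)^\dagger P\rangle .\tag{13}$$

It can be obtained from the muon channels without any oscillation fit. Define

$$p=1-\mathcal P_{e\mu}-\mathcal P_{\mu\mu},\qquad q=\mathcal P_{e\mu}+\mathcal P_{\mu\mu}+d .$$

The matrix $F=P-PSJS^\dagger P$ is positive semidefinite, with $F_{\mu\mu}=p$ and $\mathrm{tr}F=1+d=p+q$. Split an active unit vector $v$ into its parts along and orthogonal to $\nu_\mu$. The triangle inequality gives $|F^{1/2}v|\le|v_\mu|\sqrt p+|v_\perp|\sqrt q$. We square, average, and use $\rho=P-\langle F\rangle$. This shows that one may take

$$\lambda=1-\lambda_{\max}\begin{pmatrix}\langle p\rangle&\langle\sqrt{pq}\rangle\\ \langle\sqrt{pq}\rangle&\langle q\rangle\end{pmatrix}.\tag{14}$$

For $d=0$, this is positive unless $p$ is constant. The condition $\lambda>0$ thus only requires that oscillations are seen in the muon rates, and that $d$ is small enough.

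Upper limits on bin averages may be inserted for $p$ and $q$, because $\sqrt{pq}$ is concave and the largest eigenvalue increases with the entries. As an illustration, take $p\simeq0.94\sin^2\phi$ with $\phi=x\Delta m^2_{31}/2$, and two equally weighted bins $\phi=\pi/2\pm0.17$ and $\phi=\pi\pm0.17$. Upper limits $(p,q)\le(0.94,\,0.08)$ and $(0.01,\,1.00)$ then give $\lambda=0.30$.

## 3 Generalized exclusion limits

In this section, $N$ is arbitrary, and the new states may lie below, among or above the known ones. We do not assume that their mixings are small. We start with explicit inequalities, then remove the restriction on the baseline, and finally identify the best constant.

**Limit I (explicit form).** *Let $\rho\ge\lambda>0$. For every $N$, every $M$, every baseline and $0\le y\le Y$,*

$$\sqrt{\lambda\,T(y)}\le2\sqrt\delta+2\sqrt3\,\kappa\,y/x_0 .\tag{15}$$

*If $\gamma<\sqrt\lambda$, then also*

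$$T(y)\le\frac{4\delta}\lambda\left[1+\min\Big\{1,\frac y{rx_0}\Big\}\frac\gamma{\sqrt\lambda-\gamma}\right]^2\le\frac{4\delta}{(\sqrt\lambda-\gamma)^2}.\tag{16}$$

To prove this, we insert $P+Q$ in Eq. (6):

$$(Qe^{-iyM}P)\,PS(x)J=QS(x+y)J-Qe^{-iyM}\,QS(x)J-R(x,y)J .$$

Now take the norm $\langle\|\cdot\|^2\rangle^{1/2}$. With $X=Qe^{-iyM}P$, the square of the left-hand side is $\mathrm{tr}(X\rho X^\dagger)\ge\lambda T(y)$. Each of the first two terms on the right has norm at most $\sqrt\delta$. Therefore

$$\sqrt{\lambda T(y)}\le2\sqrt\delta+\sup_x\|R(x,y)\| .\tag{17}$$

Inserting Eq. (8) gives Eq. (15). Inserting Eq. (11) and maximizing over $y$ gives $\sqrt\lambda D_*\le2\sqrt\delta+\gamma D_*$, so that $D_*\le2\sqrt\delta/(\sqrt\lambda-\gamma)$. Using this in Eqs. (11) and (17) yields Eq. (16), which completes the proof.

The condition $\gamma<\sqrt\lambda$ can be met by a suitable $Y$ whenever $\kappa<2\sqrt\lambda$. For $\lambda=0.3$, this allows baselines up to about 3000 km, including those of recent Neutrino Factory proposals [15]. It does not cover the 4000 km and 7500 km baselines of Ref. [1], where Eq. (15) is useful only for large splittings.

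The next result covers these baselines for all masses. It uses one more piece of information, namely that the known light neutrinos exist. For some fixed scale $\Lambda_0$, such as $1\ \mathrm{eV}^2$, we require

$$\sum_{m_j^2\le\Lambda_0}u_ju_j^\dagger\ge\tfrac12 .\tag{18}$$

Any other positive number could replace $\frac12$. The sterile masses are not restricted by this condition.

**Limit II (general baseline).** *Suppose that neither $\kappa_e$ nor $\kappa_\mu$ is a non-zero multiple of $2\pi$. There is a constant $C$, depending only on $K$, $w$, $Y$, $\lambda$ and $\Lambda_0$, such that every 3+N model with $\rho\ge\lambda>0$ and Eq. (18) satisfies*

$$T(y)\le C\,(1+y/Y)^2\,\delta\qquad\text{for all }y\ge0 .\tag{19}$$

The proof is given in App. A. It does not provide a numerical value of $C$.

Conversely, Eq. (9) with $\ell=z$ gives $d(z)\le(1+z/Y+\kappa)^2D_*^2$. Hence $\delta$ and $\max_{y\le Y}T(y)$ agree up to constant factors. No choice of masses and phases, and no number of sterile states, can make the NC deficit parametrically smaller than the conversion probability of $\nu_\tau$.

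The condition on the baseline cannot be dropped. Take a three-flavor model with $\theta_{12}=\theta_{13}=0$ and $\theta_{23}=\pi/4$. Its matrix $\rho$ has the positive eigenvalues $1$ and $\frac12(1\pm|\langle e^{ix\Delta m^2_{32}}\rangle|)$. Suppose $\kappa_\alpha=2\pi n\neq0$. We add a sterile state degenerate with $\nu_1$ (for $\alpha=e$) or $\nu_3$ (for $\alpha=\mu$), and couple the two by a small off-diagonal entry $b$ in $M$. The two-level formula gives

$$T(y)=\sin^2by,\qquad d(x)\le\frac{4x^2b^2}{\Omega^2}\sin^2\frac\Omega2=\mathcal O(b^6),\qquad\Omega=\sqrt{\kappa_\alpha^2+4x^2b^2}.$$

Thus $T/\delta\to\infty$ as $b\to0$. These baselines are sterile analogues of the magic baseline [16]. The first one requires about twice its column density.

Our last result determines the best constant for small $\delta$. For a Hermitian $3\times3$ matrix $M_a$, define the active vectors

$$G_\alpha(\omega;x,K)=x\int_0^1e^{itx\omega}\,e^{-it(xM_a+K)}|\alpha\rangle\,dt .\tag{20}$$

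In the 3+1 model with $M=\begin{pmatrix}M_a&b\\ b^\dagger&\omega\end{pmatrix}$, first order perturbation theory in $b$ gives $\mathcal P_{\alpha s}=|b^\dagger G_\alpha|^2$.

**Limit III (reduction to one sterile neutrino).** *Under the hypotheses of Limit II, and for sufficiently small $\delta$, there is a three-flavor matrix $M_a$ such that, for all active $\alpha,\beta$,*

$$\mathcal P_{\alpha\beta}=\mathcal P^{3\nu}_{\alpha\beta}(M_a)+\mathcal O(\delta),\qquad\mathcal P_{\alpha s}=\sum_{j=1}^{3+N}\big|b_j^\dagger G_\alpha(m_j^2;x,K')\big|^2+\mathcal O(\delta^2),\tag{21}$$

*where $b_j=(m_j^2-M_a)u_j$. This holds for any experiment with $x$ and matter term $K'$ in fixed bounded ranges. The threshold on $\delta$ and the error terms are uniform in $N$ and $M$.*

The proof is given in App. B. Additivity at leading order is familiar for weakly mixed heavy states [9, 11]. Here weak mixing is a consequence of the data, and the remainder stays controlled at resonances and for $N\to\infty$.

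To use Eq. (21), define the $3\times3$ matrices

$$\mathcal N(\omega)=\sum_{\alpha=e,\mu}\big\langle G_\alpha G_\alpha^\dagger(\omega;x,K)\big\rangle,\qquad\mathcal T_y(\omega)=\sum_{\alpha=e,\mu,\tau}G_\alpha G_\alpha^\dagger(\omega;y,0).$$

Suppose that $\mathcal T_y(\omega)\le c\,\mathcal N(\omega)$ for all $\omega$. Summing over $j$ in Eq. (21), we obtain

$$T(y)\le c\,\langle d\rangle+(1+c)\,\mathcal O(\delta^2)\qquad\text{for every }N .\tag{22}$$

If the matrix inequality fails at some $\omega$, then $T\le c\langle d\rangle$ already fails in 3+1 models with arbitrarily small mixing. The best asymptotic constant is therefore the same for $N=1$ and for arbitrary $N$. For each allowed three-flavor model, the marginalization over the whole sterile sector reduces to a $3\times3$ eigenvalue problem with the single parameter $\omega$.

## 4 Exclusion limits with special assumptions

We now specialize the general limits in order to compare them with the literature.

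#### One sterile neutrino

In the parametrization of Ref. [1], define $\cos\Theta=|U_{s4}|=c_{14}c_{24}c_{34}$. For a mostly sterile fourth state, $\theta_{i4}\le\Theta\le\pi/4$. Since $|P_{jk}|=|U_{sj}U_{sk}|$ for $j\ne k$, Eq. (3) gives

$$\sin^22\theta_{i4}\le\sin^22\Theta\le\frac{T(y)}{\min_{j\le3}\sin^2(y\,\Delta m^2_{4j}/2)},\qquad i=1,2,3 .\tag{23}$$

Table 1 evaluates this with Eq. (16). No angle or phase has been fixed.

| $\Delta m^2_{41}$ [eV²] | $\sin^22\Theta/\delta$, 295 km | $\sin^22\Theta/\delta$, 1300 km | $\sin^22\theta_{14}$ [1] | $\sin^22\theta_{24}$ [1] | $\sin^22\theta_{34}$ [1] |
|---|---|---|---|---|---|
| 0.001 | 118 | $1.1\times10^4$ | 0.403 | 0.029 | 0.042 |
| 0.01 | 22 | 215 | 0.224 | 0.004 | 0.044 |
| 0.1 | 14 | 25 | 0.054 | 0.013 | 0.047 |
| 1 | 14 | 15 | 0.001 | 0.0009 | 0.047 |

**Table 1:** Upper bounds from Eqs. (16) and (23), and the simulated 90% CL limits of Ref. [1]. We use $\lambda=0.3$, $x_0=10^3\ \mathrm{eV}^{-2}$, $\Delta m^2_{31}=2.5\times10^{-3}\ \mathrm{eV}^2$ and $\Delta m^2_{21}=7.5\times10^{-5}\ \mathrm{eV}^2$. At 295 km, $Y=x_0$ and $\gamma=0.134$. At 1300 km, $Y=x_0/4$ and $\gamma=0.378$. We take $y=Y$ in the first row and $y=\min\{Y,\,2\pi/(\Delta m^2_{41}+\Delta m^2_{43})\}$ otherwise.

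At 295 km, a measurement with $\delta<2\times10^{-3}$ would improve on the tabulated $\theta_{34}$ limits for $\Delta m^2_{41}\ge0.01\ \mathrm{eV}^2$, and on the $\theta_{14}$ limits for $\Delta m^2_{41}\le0.1\ \mathrm{eV}^2$. At this precision, the $\theta_{24}$ limits of Ref. [1] would remain stronger. Such a small $\delta$ is demanding, and we do not claim that a particular detector achieves it.

#### Large mass splittings

If all new splittings exceed $g$, we can use Eq. (5) with $1/g\ll y\ll x_0$. The matter term in Eq. (15) then vanishes for $g\to\infty$. In this limit,

$$\sum_{k\ge4}\sum_\alpha|U_{\alpha k}|^2\le\frac{4\delta}\lambda\quad\text{for any }N,\qquad\sin^22\Theta\le\frac{4\delta}\lambda\quad\text{for }N=1,$$

at every baseline. For example, at 4000 km and $y=\pi/(1\ \mathrm{eV}^2)$, the last term in Eq. (15) is only $0.015$.

The constant in the vacuum limit $T\le4\delta/\lambda$ is optimal. Take $N=1$, $\theta_{23}=\pi/4$, $\Delta m^2_{21}=0$ and $\theta_{13}=\theta_{14}=\theta_{24}=0$. Up to a phase, $\nu_\mu$ evolves into

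$$\cos\phi\,|\mu\rangle-i\sin\phi\,\big(c_{34}|\tau\rangle-s_{34}|s\rangle\big).$$

For $w$ uniform over a period of $\sin^2\phi$, we find $\delta=s_{34}^2/2$ and $\rho=\mathrm{diag}(1,\frac12,\frac12c_{34}^2)$. Moreover, $T(\pi/\Delta m^2_{41})\to\sin^22\theta_{34}$ for $\Delta m^2_{41}\to\infty$. With $\lambda=c_{34}^2/2$, the ratio of $T$ to $4\delta/\lambda$ is then $c_{34}^4$, which tends to one for small mixing.

Both inputs are needed. In vacuum, a rotation in the $\tau$–$s$ plane leaves all probabilities among $\nu_e$ and $\nu_\mu$ unchanged, so these cannot replace $\delta$. If $\nu_\tau$ mixes only with a sterile state, then $\delta=\lambda=0$ while $T$ can be of order one.

#### Degenerate masses

By Eq. (3), $T$ vanishes identically if and only if $P_{jk}=0$ whenever $m_j\neq m_k$. This is equivalent to $QMP=0$. By Limit II, the only models with $\delta=0$ are thus those in which the sterile sector decouples exactly.

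This identifies the part of the gaps in Ref. [1] which no experiment can close. For $m_4=m_j$, a rotation of the columns $j$ and $4$ of $U$ leaves $M$ unchanged. Applied to a three-flavor model, it produces non-zero angles $\theta_{i4}$ with no physical effect; compare the cancellation at $\Delta m^2_{41}=\Delta m^2_{31}$ found in Ref. [4]. Limit II shows that there are no further blind directions, for any $N$.

The physical mixing remains constrained inside the gaps. Let $f=|U_{s3}|^2$ for $m_4=m_1$, and $f=|U_{s3}|^2+|U_{s4}|^2$ for $m_4=m_3$. In both cases, Eq. (3) gives

$$T(y)\ge4f(1-f)\min_{j=1,2}\sin^2(y\Delta m^2_{3j}/2).$$

With the 295 km values of Table 1 and $y=Y$, we obtain $4f(1-f)\le27\,\delta$.

## 5 Summary and conclusions

We have extended the general sterile neutrino limits at the Neutrino Factory from one additional state to any number. The muon rates certify that the beams explore the whole active space. The NC deficit at the same detector then bounds the conversion of all three flavors, with a constant independent of $N$ and of the sterile masses. No $\nu_\tau$ source or $\tau$ identification is required.

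The limit is explicit for moderate matter effects, and at all baselines for large splittings. Its constant is optimal in vacuum. It holds for all masses at every non-exceptional baseline, including those of Ref. [1], and to leading order in the deficit additional sterile states do not weaken it.

Our treatment assumes constant density. For light states at the longest baselines, we have characterized the optimal asymptotic constant but have not evaluated it. The value of $\delta$ which a real detector can reach is also left to a dedicated study of the NC systematics.

## Appendix A: Proof of Limit II

Here $C$ denotes constants which depend only on $K$, $w$, $Y$, $\lambda$ and $\Lambda_0$. Since $T\le3$, we may assume that $\delta$ lies below a threshold depending on the same quantities.

Let $\Pi_\Lambda$ project on the eigenstates with $m_j^2>\Lambda$, and define

$$h(\Lambda)=\|\Pi_\Lambda P\|,\qquad M_\Lambda=M(1-\Pi_\Lambda),\qquad a(t,x)=Pe^{-it(xM+K)}P .$$

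We use the integral equation

$$e^{-it(xM+K)}P=e^{-itxM}P-i\int_0^te^{-i(t-t')xM}PK\,a(t',x)\,dt'.\tag{A1}$$

We have $e^{-iuM}-e^{-iuM_\Lambda}=(e^{-iuM}-1)\Pi_\Lambda$. Subtracting Eq. (A1) for $M_\Lambda$ from Eq. (A1) for $M$ and applying Grönwall's inequality, we find for $t\le1$

$$\big\|\big(e^{-it(xM+K)}-e^{-it(xM_\Lambda+K)}\big)P\big\|\le c_0\,h(\Lambda),\qquad c_0=2(1+\kappa)e^\kappa .\tag{A2}$$

**Step 1: the heavy admixture is small.** Fix $\varepsilon$ by $\sqrt2\,\varepsilon\,(1+2\kappa)c_0=\lambda/4$. By Eq. (15), there is a constant $y_1\in(0,Y]$ such that $T(y)\le\varepsilon^2$ for $y\le y_1$, once $\delta$ is small enough. Put $\Lambda_1=\Lambda_0+2/y_1$. Eq. (18), followed by Eq. (4) with $\sigma(2)=\frac12$, gives

$$\tfrac12\,h(\Lambda_1)^2\le\|\Pi_{\Lambda_1}P(1-\Pi_{\Lambda_0})\|^2\le\varepsilon^2 .\tag{A3}$$

**Step 2: it is of order $\sqrt\delta$.** Let $Z=\Pi_\Lambda P$, with $\Lambda$ to be chosen. Applying $\Pi_\Lambda$ to Eq. (A1) at $t=1$ gives

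$$Z\,a(1,x)J=e^{-ixM}ZJ-i\int_0^1e^{-i(1-t)xM}ZK\,a(t,x)J\,dt-\Pi_\Lambda QS(x)J .$$

We multiply from the right by $a(1,x)^\dagger$ and average over $x$. The left-hand side becomes $Z\rho$, whose norm is at least $\lambda h(\Lambda)$. The last term has norm at most $\sqrt\delta$.

In the other two terms, we replace $a$ by the amplitude $a_1$ computed with $M_{\Lambda_1}$. By Eqs. (A2) and (A3), the error is at most

$$(1+2\kappa)\,c_0\,h(\Lambda_1)\,h(\Lambda)\le\lambda h(\Lambda)/4 .$$

After this replacement, the two terms multiply row $j$ of $Z$, in the mass basis, by the $3\times3$ matrix $W(m_j^2)$, where

$$W(\omega)=\Big\langle\Big[e^{-ix\omega}-i\int_0^1e^{-i(1-t)x\omega}K\,a_1(t,x)\,dt\Big]J\,a_1(1,x)^\dagger\Big\rangle .$$

The derivatives of $a_1$ in $x$ and $t$ are bounded in operator norm by $\Lambda_1$ and $x_1\Lambda_1+\kappa$. We integrate by parts in $x$ in the first term, using the bounded variation of $w$, and in $t$ in the second, using $x\ge x_0$. This gives $\|W(\omega)\|_{\rm op}\le C/\omega$.

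Now fix $\Lambda$ so large that $C/\Lambda\le\lambda/4$. Then $\lambda h(\Lambda)\le\sqrt\delta+\lambda h(\Lambda)/2$, or

$$h(\Lambda)\le2\sqrt\delta/\lambda .\tag{A4}$$

By Eq. (A2), the model with the truncated matrix $M_\Lambda$ has $\langle d\rangle\le C\delta$ and, for small $\delta$, $\rho\ge\lambda/2$.

**Step 3: bounded spectra.** We claim that all models with $\|M\|_{\rm op}\le\Lambda$ and $\rho\ge\lambda/2$ satisfy $\|QMP\|^2\le C\langle d\rangle$, whatever their dimension.

Suppose not. Then there is a sequence of such models $M_n$, with $B_n=QM_nP\ne0$, for which

$$\Phi_n(x)=Qe^{-i(xM_n+K)}J/\|B_n\|\qquad\text{satisfies}\qquad\langle\|\Phi_n\|^2\rangle\to0 .$$

The functions $\Phi_n$ are entire. Duhamel's formula, relative to the block-diagonal part of $M_n$, gives $\|\Phi_n(x)\|\le|x|e^{\Lambda|x|+\kappa}$ for complex $x$.

It follows that every Taylor coefficient $c_n$ of $\Phi_n$ at $x=0$, of fixed order, tends to zero. Otherwise, pass to a subsequence with $\|c_n\|$ bounded away from zero. By Montel's theorem, a further subsequence of the scalar functions $\mathrm{tr}(c_n^\dagger\Phi_n)/\|c_n\|$ converges locally uniformly. The limit vanishes on a set of positive measure, hence identically. But its Taylor coefficient of that order is $\lim\|c_n\|>0$, which is impossible.

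The first order coefficient, applied to $|\alpha\rangle$ with $\alpha=e,\mu$, is

$$-i\,\frac{B_n|\alpha\rangle}{\|B_n\|}\int_0^1e^{-it\kappa_\alpha}dt .$$

The integral is non-zero by hypothesis. Hence $\|B_nJ\|/\|B_n\|\to0$, and the norm of $B_n|\tau\rangle/\|B_n\|$ tends to one.

The second order coefficient is

$$-\frac1{\|B_n\|}\int_{0<t'<t<1}QM_n\,e^{-i(t-t')K}M_n|\alpha\rangle\,e^{-it'\kappa_\alpha}\,dt'\,dt .$$

Insert $Q+J+|\tau\rangle\langle\tau|$ between the two factors of $M_n$. The terms with $Q$ and $J$ contain $B_nJ/\|B_n\|$ times bounded factors, so they tend to zero. We conclude that $(M_n)_{\tau\alpha}I_\alpha\to0$, where

$$I_\alpha=\int_{0<t'<t<1}e^{-i\xi}\,dt'\,dt,\qquad\xi=(t-t')\kappa_\tau+t'\kappa_\alpha .$$

To see that $I_\alpha\ne0$, order the numbers $0,\kappa_\tau,\kappa_\alpha$ as $\xi_0-\xi_-\le\xi_0\le\xi_0+\xi_+$. If they all vanish, $I_\alpha=\frac12$. Otherwise, $\xi$ has a triangular distribution with these three points as corners, and

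$$\mathrm{Re}\big(e^{i\xi_0}I_\alpha\big)=\frac1{\xi_-+\xi_+}\left[\frac{1-\cos\xi_-}{\xi_-}+\frac{1-\cos\xi_+}{\xi_+}\right],$$

where a term with $\xi_\pm=0$ is omitted. This vanishes only if $\kappa_\tau$ and $\kappa_\alpha$ are both multiples of $2\pi$, which the hypothesis excludes.

Thus $(M_n)_{\tau e}$ and $(M_n)_{\tau\mu}$ tend to zero. So does $B_nJ$, because $\|B_n\|\le\sqrt3\Lambda$. Hence $\|(1-J)M_nJ\|\to0$. Since $K$ commutes with $J$, Duhamel's formula gives

$$\|(1-J)S_n(x)J\|\le x_1\|(1-J)M_nJ\|\to0$$

on the support of $w$. Then $\rho_{\tau\tau}\to0$, contradicting $\rho\ge\lambda/2$. This proves the claim.

**Step 4: conclusion.** Applying Step 3 to $M_\Lambda$, we find

$$\|B\|\le C\sqrt\delta,\qquad B=QM_\Lambda P .\tag{A5}$$

Finally, $\sqrt{T(y)}\le2h(\Lambda)+\|Qe^{-iyM_\Lambda}P\|\le2h(\Lambda)+y\|B\|$. Together with Eqs. (A4) and (A5), this is Eq. (19).

## Appendix B: Proof of Limit III

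With $\Lambda$ from App. A, we set

$$M_a=PM_\Lambda P,\qquad\Xi(u)=e^{-iuM}P-Pe^{-iuM_a},\qquad a_0(t)=e^{-it(xM_a+K')},$$

where $M_a$ and $a_0$ act on the active space. For bounded $u$, Limit II gives $Q\Xi(u)=\mathcal O(\sqrt\delta)$. The active part of $\Xi$ is

$$P\Xi(u)=P\Pi_\Lambda(e^{-iuM}-1)\Pi_\Lambda P-i\int_0^ue^{-i(u-u')M_a}B^\dagger\,Qe^{-iu'M_\Lambda}P\,du' .$$

Its norm is at most $2h(\Lambda)^2+u^2\|B\|^2/2=\mathcal O(\delta)$.

Project Eq. (A1), with matter term $K'$, on the active space, and subtract the corresponding equation for $a_0$. The inhomogeneous terms and the kernels differ only through $P\Xi$. Grönwall's inequality therefore gives $a-a_0=\mathcal O(\delta)$, which proves the first part of Eq. (21).

Next, define

$$\mathcal A=\Xi(x)-i\int_0^1\Xi\big((1-t)x\big)\,K'a_0(t)\,dt .$$

Then $P\mathcal A=\mathcal O(\delta)$ and $Q\mathcal A=\mathcal O(\sqrt\delta)$. Projecting Eq. (A1) on the sterile space and replacing $a$ by $a_0$ shows that $QSP=Q\mathcal A+\mathcal O(\delta^{3/2})$. Since the active and sterile parts are orthogonal,

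$$\mathcal P_{\alpha s}=\big|\mathcal A|\alpha\rangle\big|^2+\mathcal O(\delta^2).\tag{B1}$$

Using the integral equation for $a_0$, we can rewrite $\mathcal A$ as

$$\begin{aligned}\mathcal A&=e^{-ixM}P-Pa_0(1)-i\int_0^1e^{-i(1-t)xM}PK'a_0(t)\,dt\\&=-ix\int_0^1e^{-i(1-t)xM}\,(MP-PM_a)\,a_0(t)\,dt .\end{aligned}$$

The second line follows by integrating the $t$-derivative of $e^{-i(1-t)xM}Pa_0(t)$. In the mass basis, row $j$ of $MP-PM_a$ is $b_j^\dagger$. Component $j$ of $\mathcal A|\alpha\rangle$ therefore equals $b_j^\dagger G_\alpha(m_j^2;x,K')$ up to a phase. Inserting this in Eq. (B1) gives the second part of Eq. (21).
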